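# A short proof of Damian's theorem on Maslov two discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damian proved Audin's conjecture for displaceable monotone Lagrangians that are aspherical, or are orientable with a universal cover that has no odd homology mod 2. In the latter case he also found a Maslov two holomorphic disc with non-contractible boundary through every point. We prove the full theorem without Floer homology groups, spectral sequences, or any transversality or gluing theory for holomorphic discs. For aspherical Lagrangians we give a second proof, which needs no gluing, Morse theory or chain complexes at all.

## 1. Introduction

Throughout, $(M,\omega)$ is closed or convex at infinity. Almost complex structures are $\omega$-compatible and, if $M$ is open, adapted to the convex end. The last condition is implicit in [D1], where Gromov compactness is applied to them.

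The Lagrangian $L^n\subset M$ is closed, connected and *monotone*: $\omega=\tau\mu$ on $\pi_2(M,L)$, where $\tau>0$ and $\mu$ is the Maslov index. The Maslov number $N_L\ge0$ generates the image of $\mu$. It is even if $L$ is orientable. We call $L$ *displaceable* if a Hamiltonian isotopy moves it off itself. The universal cover is $\tilde L$, and homology has coefficients in $\mathbb F_2$.

**Theorem 1** (Damian [D1, Theorem 1.5]). *Let $L$ be monotone and displaceable.*

*(a) If $L$ is aspherical, then $N_L\in\{1,2\}$, and $N_L=2$ if $L$ is orientable.*

*(b) If $L$ is orientable and $H_i(\tilde L)=0$ for all odd $i$, then $N_L=2$.*

*(c) Under the hypotheses of (b), for every $J$ and every $p\in L$ there is a $J$-holomorphic disc of Maslov index $2$ whose boundary passes through $p$ and is not contractible in $L$.*

We prove the following single statement.

**Theorem 2.** *Let $L$ be monotone and displaceable. Suppose that an integer $N\ge2$ divides $N_L$, and that $H_i(\tilde L)=0$ whenever $i\equiv-1 \pmod N$. Then the conclusion of (c) holds.*

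Taking $N=2$ gives (c), and hence (b). If $L$ is aspherical and $N_L\neq1$, then Theorem 2 applies with any divisor $N\ge 2$ of $N_L$. It produces a disc of index $2$, so $N_L=2$. This gives (a).

### Previous work

Audin [A] asked whether Lagrangian tori in $\mathbb C^n$ have Maslov number $2$. For monotone tori, partial results of Oh [O2] were completed by Buhovsky [Bu] and by Fukaya–Oh–Ohta–Ono. Without monotonicity, Cieliebak and Mohnke [CM] treated tori by neck-stretching. Fukaya [Fu] and Irie [I] treated aspherical spin Lagrangians in $\mathbb C^n$ by virtual chains and string topology; see [Li] for recent work in that direction.

The only proof of the whole of Theorem 1 that I know is Damian's, summarised again in [D2]. It constructs a Floer homology on $\tilde L$ and, for (c), computes the obstruction to its existence by counting Maslov two discs. Konstantinov [K] developed this obstruction theory for general local systems.

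### What is new

We keep Damian's idea of lifting the boundaries of strips to $\tilde L$, but we neither compute the obstruction nor show that it vanishes.

If the required discs miss a point, they miss an open set. We put *all* critical points of a Morse function in that set. The operator $d$ that counts lifted strips then has a diagonal square. A diagonal matrix over $\mathbb F_2$ is a projection, and this suffices for a contradiction.

| Ingredient of [D1] | In this paper |
|---|---|
| Lifted Floer homology and its Hamiltonian invariance | One identity, $dK+Kd=1$ |
| The Oh–Biran spectral sequence | A few lines of linear algebra |
| Floer's and Oh's description of small strips, quoted for a special $J$ | A short estimate, proved for the given $J$ |
| Lazzarini's theorem, regular moduli spaces of discs, and their evaluation degrees | Not needed |
| Gluing discs to constant strips, and comparing disc counts on the two boundary components | Not needed |
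| Passing from generic $J$ to arbitrary $J$ | Not needed |

The analysis we quote is the textbook theory of Floer's equation, listed in Section 2. Damian's proof also rests on it. Section 3 contains the complete proof of Theorem 2.

Section 4 proves (a) by a different idea: take the barycentre of the boundary of each disc in Gromov's moduli space. This removes even the gluing of strips. It does not give (b) or (c), but it gives the following extension of (a), which I have not seen stated elsewhere.

**Theorem 3.** *Let $L$ be monotone and displaceable. If $L$ has a map of non-zero mod $2$ degree to a closed aspherical smooth $n$-manifold, then $N_L\in\{1,2\}$.*

This applies, for example, to $T^n\#X$ for any closed connected $n$-manifold $X$.

## 2. Floer's equation

Fix $J$ and the metric $\omega(\cdot,J\cdot)$. Our sign convention is $X_H=J\operatorname{grad}H$.

Let $f$ be a Morse function on $L$, and write $|x|$ for the index of a critical point. Extend $f$ to a compactly supported function on $M$ whose gradient is tangent to $L$ along $L$. Put $h=\varepsilon f$, with $\varepsilon>0$ small. In a Weinstein neighbourhood, the time-one flow of $h$ takes $L$ to the graph of a form $\pm\varepsilon\,df+O_{C^1}(\varepsilon^2)$. So the time-one chords of $h$ from $L$ to $L$ are the constant paths at the critical points of $f|_L$, and they are nondegenerate.

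Let $S=\mathbb R\times[0,1]$, and let $(J_t)_{t\in[0,1]}$ be a path of almost complex structures close to $J$. Consider maps $u:S\to M$ with
$$
\partial_su+J_t\big(\partial_tu-X_H(u)\big)=0,\qquad u(\partial S)\subset L,\qquad E(u)=\int_S|\partial_su|^2<\infty .
$$
We use two choices of $H$.

* A solution with $H=h$ is a *strip*.
* Let $G_t$ be a compactly supported Hamiltonian whose flow $\phi_t$ satisfies $\phi_1(L)\cap L=\emptyset$. Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $R\ge0$ put
$$H^R_{s,t}=h+\beta(R+s)\beta(R-s)(G_t-h).$$
A solution with $H=H^R$ is an *$R$-strip*. Note that $H^R=h$ for $R\le1$. This is Gromov's device [G], in the form used by Oh [O3].

We use the following standard facts; see [Fl], [O1], [FHS] and the book [O4].

**(F1) Index and energy.** A solution converges exponentially, with all derivatives, to critical points $x$ and $y$ as $s\to-\infty$ and $s\to+\infty$. It thus defines a disc, with a Maslov index $\mu(u)$. The linearised operator $D_u$ is Fredholm, its kernel consists of smooth exponentially decaying sections, and
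$$
\operatorname{ind}u=|x|-|y|+\mu(u),\qquad E(u)=\tau\mu(u)+h(x)-h(y)+\int_S(\partial_sH)(u).
$$

**(F2) Transversality.** Call $u$ *regular* if $D_u$ is onto. Fix a small closed tubular neighbourhood $T$ of $L$. There are paths $(J_t)$ arbitrarily close to $J$ for which all strips not contained in $T$ are regular. They can be taken equal to $J$ on $T$, outside a compact set, and for $t=0,1$.

Suppose all strips are regular. Then non-constant strips modulo translation form manifolds of dimension $\operatorname{ind}u-1$. After a small generic perturbation of $H^R$, supported in $R\ge\frac12$ and $|s|\le1$, the pairs $(R,u)$ with $u$ an $R$-strip form manifolds of dimension $\operatorname{ind}u+1$, with boundary at $R=0$.

**(F3) Compactness.** A sequence of solutions with bounded energy and bounded $R$ has a subsequence converging to a broken solution with holomorphic discs and spheres attached. In a limit of $R$-strips, one piece of the broken solution is an $R$-strip and the others are strips. The total index is preserved, where a disc counts with its Maslov index and a sphere with $2c_1$.

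The necks between components shrink to points. So the paths $u(\cdot,0)$ converge uniformly, after reparametrisation, to the lower boundary path of the limit. The corresponding statements hold for sequences of discs [Fr].

**(F4) Gluing.** A broken solution made of two rigid, transversally cut out pieces, with no bubbles, is the limit of exactly one end of the corresponding one-dimensional moduli space.

By (F1), an upper bound on $\mu(u)$, or on the index, bounds $E(u)$ uniformly in $R$. *It also bounds $R$.* Indeed, if $\gamma$ is a path from $L$ to $L$, then $t\mapsto\phi_t^{-1}(\gamma(t))$ joins the disjoint compact sets $L$ and $\phi_1^{-1}(L)$. Hence $\int_0^1|\dot\gamma-X_G(\gamma)|^2dt\ge\kappa$ for a constant $\kappa>0$. Applying this to $u(s,\cdot)$ for $1\le|s|\le R-2$ gives
$$E(u)\ge2\kappa(R-3).\tag{1}$$

## 3. Proof of Theorem 2

Call a $J$-holomorphic disc *good* if it has Maslov index $2$ and its boundary is not contractible in $L$. Suppose that no good disc has $p$ on its boundary. By monotonicity and $N\ge2$, every non-constant holomorphic disc or sphere has index at least $2$.

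### Step 1. The Morse function

There is an open neighbourhood $U\subset L$ of $p$ that meets the boundary of no good disc. Otherwise take a Gromov limit of good discs through points tending to $p$. It has total index $2$, hence exactly one non-constant component. Its boundary loop is non-contractible and contains $p$. So that component is a good disc through $p$, a contradiction.

Since $L$ is connected, any finite subset can be moved into $U$ by a diffeomorphism. We may therefore choose $f$ **with all its critical points in $U$**. After a small generic perturbation, $f$ is also Morse–Smale for the metric induced on $L$.

### Step 2. Strips of non-positive Maslov index

Results of the following kind go back to Floer; see also [SZ] and [O2]. We give a direct proof that works for any $J$.

**Lemma 4.** *Let $\varepsilon$ be small, and let $(J_t)$ be close to $J$ and equal to $J$ on $T$. Then the strips with $\mu(u)\le0$ are exactly the maps $u(s,t)=\gamma(s)$, where $\gamma$ is a negative gradient line of $h|_L$. They are regular.*

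*Proof.* Gradient lines are clearly strips with $\mu=0$. Conversely, if $\mu(u)\le0$, then $E(u)=O(\varepsilon)$ by (F1). As $\varepsilon\to0$ there is no energy for bubbling, so all translates of such strips subconverge to constants. Hence $\delta=\varepsilon+\sup|du|$ tends to $0$ with $\varepsilon$, uniformly in $u$ and in $(J_t)$ near $J$. In particular $u$ lies in $T$, where the equation is
$$\partial_su+J\partial_tu+\operatorname{grad}h(u)=0.\tag{2}$$

Extend $TL$ to a totally real subbundle $V\subset TM|_T$. Fix a metric connection on $V$ and extend it complex linearly to $TM|_T=V\oplus JV$. Choose an orthonormal frame of $u^*V$ that is parallel along $\mathbb R\times\{0\}$ and along each segment $\{s\}\times[0,1]$. This identifies $(u^*TM,u^*V)$ with $(\mathbb C^n,\mathbb R^n)$, and
$$D_u=\partial_s+i\partial_t+A(s,t),\qquad |A|\le C\delta .$$
Indeed, $A$ consists of torsion terms $O(\delta)$, a curvature term $O(\delta^2)$, and the derivative of $\operatorname{grad}h$. Here and below $C$ is independent of $u$ and $\varepsilon$.

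*Claim.* For small $\delta$, an exponentially decaying $\xi:S\to\mathbb C^n$ vanishes if
$$
D_u\xi=0,\qquad \xi(\partial S)\subset i\mathbb R^n,\qquad \Big|\int_0^1\operatorname{Im}\xi\,dt\Big|\le C\delta\int_0^1|\xi|\,dt\ \text{ for all }s.\tag{3}
$$

We use $L^2$ norms. The last two conditions and the Poincaré inequalities on $[0,1]$ give $\|\xi\|\le\|\partial_t\xi\|+C\delta\|\xi\|$. Since $i\mathbb R^n$ is Lagrangian, Stokes' theorem gives
$$\|\partial_s\xi\|^2+\|\partial_t\xi\|^2=\|\partial_s\xi+i\partial_t\xi\|^2=\|A\xi\|^2 .$$
So $\|\xi\|\le2C\delta\|\xi\|$, which proves the claim.

Apply the claim to $\xi=\partial_tu$. The first condition in (3) is the $t$-derivative of (2). The second follows from (2), because $\partial_su$ and $\operatorname{grad}h$ are tangent to $L$ along $\partial S$.

For the third, fix $s$. Near $u(s,0)$ choose an $\mathbb R^n$-valued function $\rho$, with uniformly bounded $C^2$ norm, that vanishes on $L$ and has $d\rho=\operatorname{Im}$ at $u(s,0)$. Then
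$$0=\rho(u(s,1))-\rho(u(s,0))=\int_0^1\big(\operatorname{Im}\xi+O(\delta)|\xi|\big)\,dt .$$
Thus $\partial_tu=0$, and $u$ is a gradient line in $L$, say from $x$ to $y$.

For such $u$, the matrix $A$ depends only on $s$. It preserves $\mathbb R^n$, because on real sections $\partial_s+A$ is the linearised gradient equation in $L$. Let $\eta\in\ker D_u$, so that $\eta$ is real on $\partial S$. Then
$$\xi=\partial_t\eta=i(\partial_s\eta+A\eta)$$
satisfies (3), with $\int_0^1\operatorname{Im}\xi\,dt=0$. So $\eta$ is independent of $t$, is real, and solves the linearised gradient equation. The Morse–Smale condition now gives $\dim\ker D_u=|x|-|y|=\operatorname{ind}u$. Hence $u$ is regular. ∎

A strip contained in $T$ has $\mu=0$, since $T$ retracts to $L$. By Lemma 4 and (F2), we can therefore fix data for which all strips are regular, the family of $R$-strips is transversally cut out, and $J_0=J$.

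### Step 3. Two operators

Let $\mathcal C$ be the $\mathbb F_2$-vector space with basis the critical points of the lift of $f$ to $\tilde L$, graded by Morse index. Say that a solution, or a limit as in (F3), *goes from $\tilde x$ to $\tilde y$* if its lower boundary path lifts to a path from $\tilde x$ to $\tilde y$. Uniformly close paths with the same endpoints are homotopic. So this property is locally constant on the moduli spaces, including at their limit configurations.

In any limit, the index contributed by

* a non-constant strip is at least $1$;
* a non-constant bubble is at least $2$;
* the $R$-strip, if there is one, is at least $-1$.

Hence strips of index $1$ modulo translation, and pairs $(R,u)$ of index $-1$, cannot degenerate. By (F3) and (1) they are finite in number. Define $d,K:\mathcal C\to\mathcal C$ as follows. The coefficient of $\tilde y$ in $d\tilde x$ is the mod $2$ number of these strips from $\tilde x$ to $\tilde y$. Its coefficient in $K\tilde x$ is the mod $2$ number of these pairs from $\tilde x$ to $\tilde y$.

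**(i) We have $d=d_0+d_1+\cdots$, where $d_j$ has degree $jN-1$ and $H_*(\mathcal C,d_0)=H_*(\tilde L)$.**

Let $d_j$ count the strips with $\mu=jN$. Its degree is given by (F1). By Lemma 4, only $j\ge0$ occurs, and $d_0$ is the Morse differential of $\tilde L$.

**(ii) We have $dK+Kd=1$.**

Consider the one-manifold of pairs $(R,u)$ of index $0$ from $\tilde x$ to $\tilde y$. Its boundary at $R=0$ consists of strips of index $0$, which are constant. So the boundary is one point if $\tilde x=\tilde y$, and is empty otherwise.

By the index bounds, the only possible degeneration is into an $R$-strip of index $-1$ and a strip of index $1$, in either order. By (F4), the number of ends is therefore, mod $2$, the coefficient of $\tilde y$ in $(dK+Kd)\tilde x$. The total number of ends and boundary points is even, which proves (ii).

**(iii) The matrix of $d^2$ is diagonal.**

Let $\tilde x\ne\tilde y$. Consider the one-manifold of strips of index $2$ from $\tilde x$ to $\tilde y$, modulo translation. Suppose a limit contains a non-constant bubble. Then the bubble has index $2$, and all other components are constant at the critical point $x$ below $\tilde x$.

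The lower boundary of this limit is a loop at $x$. It is not contractible, because it lifts to a path from $\tilde x$ to $\tilde y\neq\tilde x$. So the bubble is a disc attached along $t=0$, and it is a good disc through $x$. This is impossible, since $x\in U$.

Thus the ends correspond exactly to the broken pairs of strips of index $1$. Their number is even, so the coefficient of $\tilde y$ in $d^2\tilde x$ is zero.

### Step 4. The contradiction

By (iii), $P=1+d^2$ is a diagonal matrix over $\mathbb F_2$. It is therefore a degree-preserving projection, and $d^2P=0$. It commutes with $d$, and hence with the homogeneous part $d_0$.

Let $\sigma:\mathcal C\to\mathbb F_2$ be the sum of the coefficients of the generators of degree $0$. We have $\sigma d_0=0$, because two gradient lines descend from each critical point of index $1$. For $j\ge1$ we have $\sigma d_j=0$, because $d_j$ raises degree. So $\sigma d=0$ and $\sigma P=\sigma$.

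Consider the elements $c\in P\mathcal C$ that have $\sigma(c)=1$ and have components only in degrees divisible by $N$. One such element is $P\tilde x$, for any generator $\tilde x$ of degree $0$.

Suppose $dc\neq0$, and let $y$ be its non-zero component of lowest degree $k$. Then $k\equiv-1\pmod N$, and $d^2c=0$ gives $d_0y=0$. By (i) and the hypothesis on $\tilde L$, we have $y=d_0z$ for some $z$ of degree $k+1$. Since $Py=y$, we may replace $z$ by $Pz$. Then $c+z$ is another element of the kind considered, and $d(c+z)$ has components only in degrees greater than $k$.

Degrees are at most $n$, so repeating this gives an element $c$ with $\sigma(c)=1$ and $dc=0$. By (ii), $c=dKc$. Hence
$$1=\sigma(c)=\sigma(dKc)=0 .$$
This contradiction proves Theorem 2, and with it Theorem 1. ∎

## 4. The aspherical case without gluing

We now prove Theorem 3, using nothing from Section 3. Let $q:L\to Y$ be a smooth map of non-zero mod $2$ degree, with $Y$ closed and aspherical. Suppose $N_L\notin\{1,2\}$. Then every non-constant holomorphic disc or sphere has index at least $3$.

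**Gromov's moduli space.** Consider $R$-strips with $h=0$ and $J_t=J$. By removal of singularities, they extend smoothly to the closed disc $D=S\cup\{\pm\infty\}$. For $m\ge0$, let $\mathcal M_m$ be the space of pairs $(R,u)$ with $\mu(u)=-m$. Energy and $R$ are bounded on these spaces, as in (1). For small $R$, monotonicity leaves only the constant discs, which are regular.

Standard transversality and compactness ([G], [MS], [Fr]) give the following, after a small generic perturbation of $H^R$ as in (F2).

* $\mathcal M_m$ is a manifold of dimension $n+1-m$, and $\partial\mathcal M_0=L$.
* Call a sequence in $\mathcal M_0$ *divergent* if it has no convergent subsequence. Such a sequence has a subsequence that converges to an element of some $\mathcal M_m$ away from a finite non-empty set of bubble points. After reparametrisation, the boundary loops converge uniformly to the boundary loop of the bubbled limit.

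If $k\ge0$ of the bubble points lie on $\partial D$, then $m\ge3\max(k,1)$. Hence
$$\dim\mathcal M_m+k\le n-1.\tag{4}$$

Let $\mathcal M\subset\mathcal M_0$ be the union of the components on which the loop $q\circ u|_{\partial D}$ is contractible. Its boundary is still $L$.

**Barycentres.** If $Y$ is a torus, define $b:\mathcal M\to Y$ by lifting this loop to $\mathbb R^n$ and taking its mean. For general $Y$ we imitate the mean as follows.

Let $\Gamma=\pi_1(Y)$. Let $\Delta$ be the simplicial complex whose simplices are all non-empty finite subsets of $\Gamma$. Its points are the finitely supported probability measures on $\Gamma$. A smooth equivariant partition of unity on $\tilde Y$, with compact supports and indexed by $\Gamma$, gives an equivariant map $\Phi:\tilde Y\to\Delta$.

The fundamental group of an aspherical manifold is torsion-free, so $\Gamma$ permutes the simplices of $\Delta$ freely. Since $\tilde Y$ is contractible, induction over skeleta gives an equivariant map $r:\Delta\to\tilde Y$ that is Lipschitz on each simplex.

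For $(R,u)\in\mathcal M$, lift $q\circ u|_{\partial D}$ to a loop $\gamma:\mathbb R/\mathbb Z\to\tilde Y$. Let $b(R,u)$ be the image in $Y$ of
$$r\Big(\int_0^1\Phi(\gamma(\theta))\,d\theta\Big).\tag{5}$$
This is independent of the lift and continuous in $(R,u)$. The equivariant map $r\Phi$ descends to a self-map of $Y$, which is homotopic to the identity because $Y$ is aspherical. So $b|_{\partial\mathcal M}$ is homotopic to $q$.

**The limit set has measure zero.** Let $\Omega\subset Y$ be the closed set of limits of $b$ along divergent sequences in $\mathcal M$. Take such a sequence, and pass to a subsequence with limit $(R,u)\in\mathcal M_m$ and boundary bubble points $\theta_1,\dots,\theta_k$.

The reparametrised boundary loops converge uniformly, so their lifts $\gamma_\nu$ can be chosen in one compact subset of $\tilde Y$. The map $\Phi$ sends this subset into a single finite simplex. Pass to a further subsequence. On each component of $\partial D\setminus\{\theta_1,\dots,\theta_k\}$, the $\gamma_\nu$ then converge pointwise to a lift of $q\circ u$. By dominated convergence, the limit of $b$ is given by (5), where $\gamma$ is now the piecewise continuous loop formed by these lifts.

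This value depends only on $u$, on the points $\theta_1,\dots,\theta_k$, and on a countable choice of lifts. *It does not otherwise depend on the bubbles.* For each local choice of lifts, it is a locally Lipschitz function of $(R,u,\theta_1,\dots,\theta_k)$. By (4), $\Omega$ is thus covered by countably many Lipschitz images of manifolds of dimension at most $n-1$. So $\Omega$ has measure zero.

**Conclusion.** We finish with the usual pseudocycle argument [MS]. Choose a closed ball $B\subset Y\setminus\Omega$. Then $b^{-1}(B)$ is compact. Approximate $b$ uniformly by a smooth map $b'$, and take a point near the centre of $B$ that is a regular value of both $b'$ and $b'|_{\partial\mathcal M}$.

Its preimage under $b'$ is a closed subset of $b^{-1}(B)$, hence a compact one-manifold. The number of its boundary points is congruent to $\deg q$ mod $2$, so it is odd. This is impossible, and Theorem 3 follows. ∎
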